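# The Eberle–Majka contraction theorem by random truncation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Eberle and Majka proved that a Markov chain contracts a concave Kantorovich distance at an explicit rate, given bounds on the drift, fluctuations and coalescence probability of a coupling. We give a short proof with the same metric and the same rate. Their metric turns out to be the metric $a\mathbf 1_{x\ne y}+d(x,y)$ with $d$ truncated at two independent random levels. The first truncation makes the coupling non-expansive, and the second makes it strictly contractive. Both facts follow from one elementary lemma.

## 1. Background

Let $p$ be a Markov kernel on a separable metric space $(S,d)$. Under $\mathbb P_{x,y}$, let $(X',Y')$ be a Markovian coupling of $p(x,\cdot)$ and $p(y,\cdot)$, with $X'=Y'$ when $x=y$. Fix $\varepsilon>0$. For $x\neq y$ write $r=d(x,y)$, $R=d(X',Y')$, and

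$$
\beta=\mathbb E_{x,y}[R-r],\qquad
\alpha=\mathbb E_{x,y}\big[((r-R)^+\wedge\varepsilon)^2\big],\qquad
\pi=\mathbb P_{x,y}(R=0).
$$

Suppose that $\beta\le\overline\beta(r)$ and $\alpha\ge\underline\alpha(r)\ge0$, and that the following hold.

- **(A1)** There are $r_0,\pi_0>0$ such that $\pi\ge\pi_0$ whenever $r\le r_0$, and $\inf_{(r_0,s)}\underline\alpha>0$ for every $s>r_0$.
- **(A2)** $\sup_{(0,s)}\overline\beta<\infty$ for every $s>0$.
- **(A3)** $\limsup_{r\to\infty}\overline\beta(r)/r<0$.

The main theorem of Eberle and Majka [EM, Theorem 2.2] gives an explicit concave increasing $f$ and an explicit $c>0$ such that

$$
\mathbb E_{x,y}f(d(X',Y'))\le(1-c)\,f(d(x,y))\qquad\text{for all }x,y\in S. \tag{1}
$$

Integrating (1) over couplings of two initial laws shows that $p$ contracts the Kantorovich distance of the metric $f\circ d$.

**Earlier proofs.** The proof in [EM] builds on work for diffusions [CW, E] and jump processes [M]. It expands $f$ to second order and makes the ansatz $f'=\varphi g$. It then verifies a differential inequality for each factor over moving intervals. Large distances are handled through an implicitly defined radius.

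The simplest later argument I know is that of Huang, Majka and Wang [HMW, Theorem 2.1]. It keeps the second-order expansion, uses an exponential plus a linear function, and replaces $\overline\beta/\underline\alpha$ by its supremum. It does not recover the rate of [EM]. For example, suppose $\overline\beta(r)=\Lambda hr$ and $\underline\alpha=h$ up to a radius $r_1$ where dissipativity starts, and distances move by at most a small $\varepsilon$. The exponential factor in the rate is then about $e^{-\Lambda r_1^2}$ in [EM], and at most $e^{-8\Lambda r_1^2}$ in [HMW].

The results of [DD] and [DG] have different hypotheses: a Gaussian autoregressive structure, and a local contraction assumption, respectively.

**What is new.** We write the metric of [EM] as

$$
f(d(x,y))=a\mathbf 1_{x\neq y}+\mathbf E\big[d(x,y)\wedge T\wedge U\big]
$$

for independent random levels $T,U$, and treat the two truncations one after the other.

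- Both earlier proofs balance the drift of the final function against its second derivative. Here the first truncation removes the positive drift, and every term in the second has the favourable sign. We never differentiate $f$.
- The implicit radius is replaced by a free parameter, and the weights need only be integrable.
- Theorem 1 contains the theorem of [EM] with the same $f$ and $c$ (Section 4).

The metric itself is due to [EM]. It is classical that concave increasing functions are mixtures of truncations, and that a truncated supermartingale is a supermartingale. Formula (2) below is a one-step form of Tanaka's formula. The contribution is the proof obtained from these facts, which is all in Section 3 and uses no outside result.

## 2. Statement

Put $I_r=((r-\varepsilon)^+,r)$. Take constants $r_*,a,K>0$ and integrable functions $\gamma,m\ge0$ on $(0,\infty)$ that vanish beyond $r_*$. Set

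$$
\varphi(s)=\exp\Big(-\int_0^s\gamma\Big),\qquad
F(t)=a\mathbf 1_{t>0}+\int_0^t\varphi,\qquad
J=\int_0^{r_*}m .
$$

We require

$$
\begin{aligned}
&\text{(W1)}&a&\ge r+2\beta/\pi &&\text{for all pairs with }0<r\le r_0,\\
&\text{(W2)}&\gamma(s)&\ge 2\overline\beta(r)/\underline\alpha(r)&&\text{for }r_0<r\le r_*,\ s\in I_r,\\
&\text{(W3)}&m(s)\varphi(s)&\ge 2F(r)/\underline\alpha(r)&&\text{for }r_0<r\le r_*,\ s\in I_r,\\
&\text{(W4)}&-K\varphi(r)\overline\beta(r)&\ge F(r)&&\text{for }r>r_* .
\end{aligned}
$$

Under (A1)–(A3) these conditions can always be met. Take any $r_*$ with $\sup_{r>r_*}\overline\beta(r)/r<0$, and choose $a,\gamma,m,K$ in this order. By (A1) and (A2), large constants satisfy (W1)–(W3). A large $K$ satisfies (W4), because $F(r)\le a+r$ and $\varphi(r)=\varphi(r_*)$ for $r>r_*$.

**Theorem 1.** *Assume (A1) and (W1)–(W4). Let*

$$
0<c\le\min\Big\{\frac{\pi_0}{2},\ \frac1{J+K}\Big\},\qquad
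f(t)=a\mathbf 1_{t>0}+\int_0^t\varphi(s)\Big(1-c\int_0^s m\Big)ds .
$$

*Then (1) holds.*

Since $1-cJ\ge cK>0$, the function $f$ is concave and increasing, and $(1-cJ)F\le f\le F$. In particular, $f\circ d$ is a metric comparable to $\mathbf 1_{x\ne y}+d$.

## 3. Proof

The case $x=y$ is trivial. Fix $x\ne y$ and write $LH=\mathbb E_{x,y}H(R)-H(r)$. We use functions

$$
H(t)=a\mathbf 1_{t>0}+\int_0^t h,\qquad h:(0,\infty)\to[0,1]\text{ nonincreasing}.
$$

For these $LH$ is finite, since $\mathbb E_{x,y}R\le r+\overline\beta(r)$.

A *random level* is a random variable $T\in(0,\infty]$ with a density on $(0,\infty)$ and possibly an atom at $\infty$. We write $\mathbf P,\mathbf E$ for probability and expectation over levels. The truncation of $H$ at $T$ is

$$
H^T(t)=\mathbf E\,H(t\wedge T)=a\mathbf 1_{t>0}+\int_0^t h(s)\,\mathbf P(T>s)\,ds .
$$

**Lemma 2.** *If $T$ has density $w$ and $hw\ge k$ on $I_r$ for a constant $k\ge0$, then*

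$$
LH^T\le \mathbf P(T\ge r)\,LH-\tfrac12k\alpha .
$$

*Proof.* For a fixed level $s$,

$$
H(R\wedge s)-H(r\wedge s)\le
\begin{cases}
H(R)-H(r),& s\ge r,\\
-h(s)\,(s-R)^+,& s<r.
\end{cases} \tag{2}
$$

Put $\delta=(r-R)^+\wedge\varepsilon$. Then

$$
\int_{I_r}(s-R)^+ds\ \ge\ \int_{r-\delta}^r(s-r+\delta)\,ds=\tfrac12\delta^2. \tag{3}
$$

Integrate (2) against the law of $T$, discarding the levels $s<r$ outside $I_r$. Apply (3) and take expectations. ∎

**Proof of Theorem 1.** Let $D(t)=a\mathbf 1_{t>0}+t$, so that $LD=\beta-a\pi\le\overline\beta(r)$. Choose independent levels $T$ and $U$ as follows:

- $\mathbf P(T>s)=\varphi(s)$, so $T$ has density $\gamma\varphi$;
- $U$ has density $cm$ and mass $1-cJ$ at $\infty$.

Then $F=D^T$ and $f=F^U=D^{T\wedge U}$.

*Case $r\le r_0$.* Every truncation of $D$ contracts. For $s\ge r$, (W1) gives

$$
\mathbb E_{x,y}D(R\wedge s)\le(1-\pi)a+r+\beta\le(1-\tfrac\pi2)(a+r)=(1-\tfrac\pi2)D(r\wedge s).
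$$

For $s<r$, we have $\mathbb E_{x,y}D(R\wedge s)\le(1-\pi)D(s)=(1-\pi)D(r\wedge s)$. Averaging over $s=T\wedge U$ gives (1).

*Case $r_0<r\le r_*$.* By (W2) and the monotonicity of $\varphi$, the lemma applies to $(D,T)$ with $k=2\varphi(r)\overline\beta(r)^+/\underline\alpha(r)$. Hence

$$
LF\le\varphi(r)\big(\overline\beta(r)-\overline\beta(r)^+\big)\le0 .
$$

By (W3), it applies to $(F,U)$ with $k=2cF(r)/\underline\alpha(r)$. Hence $Lf\le-cF(r)\le-cf(r)$.

*Case $r>r_*$.* Apply the lemma twice with $k=0$, and then use (W4):

$$
Lf\le(1-cJ)\,\varphi(r)\overline\beta(r)\le-\frac{1-cJ}{K}F(r)\le-cf(r).\qquad∎
$$

The proof also allows $\varepsilon=\infty$, and it uses $\underline\alpha$ only on $(r_0,r_*]$. So it also gives a contraction under Assumption (A) of [HMW].

## 4. The constants of Eberle and Majka

We check that their theorem is a special case. In [EM, §3.1], the constant $a>0$ satisfies $a\ge r_0+2\sup_{d(x,y)\le r_0}\beta/\pi$. The function $\gamma\geq 0$, called $\tilde\gamma$ there, satisfies the inequality in (W2) for all $r>r_0$ and vanishes beyond a radius $r_1$. Put $\Phi(t)=\int_0^t\varphi$ and

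$$
q(s)=\sup\{F(r)/\underline\alpha(r):\ r>r_0,\ s\in I_r\},\qquad \sup\emptyset=0 .
$$

The function $q$ is locally bounded by (A1). It is lower semicontinuous because each $I_r$ is open.

They choose $r_2>r_1$ such that

$$
F(r)\le-2\overline\beta(r)\int_{r_1}^{r_2}\frac{\Phi}{\underline\alpha}\qquad\text{for } r\ge r_2, \tag{4}
$$

and define

$$
c_{\rm EM}=\min\Big\{\frac{\pi_0}2,\ \Big(4\int_0^{r_2}\frac q\varphi\Big)^{-1}\Big\},\qquad
f_{\rm EM}(t)=a\mathbf 1_{t>0}+\int_0^t\varphi(s)\Big(1-2c_{\rm EM}\int_0^{s\wedge r_2}\frac q\varphi\Big)ds .
$$

Their proof tacitly uses

$$
\int_{r_1}^{r_2}\Phi/\underline\alpha\le\int_{r_1}^{r_2}q. \tag{5}
$$

This is automatic when $r_1\ge r_0$, and otherwise their statement needs it as a convention. The remark below proves both points.

**Corollary 3** ([EM, Theorem 2.2]). *Inequality (1) holds with $f=f_{\rm EM}$ and $c=c_{\rm EM}$.*

*Proof.* Take $r_*=r_2$ and $m=2q/\varphi$ on $(0,r_2]$. Then (W1)–(W3) hold by definition. Since $\varphi$ is constant on $[r_1,\infty)$, we have $2\int_{r_1}^{r_2}q\le\varphi(r)J$ for $r\ge r_2$. So (4) and (5) give (W4) with $K=J$. Theorem 1 applies with $c=\min\{\pi_0/2,1/(2J)\}=c_{\rm EM}$, and then $f=f_{\rm EM}$. ∎

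**Remark on (5).** Let $\psi=F/\underline\alpha$. For $s>r_0$ we have $q(s)=\sup_{(s,s+\varepsilon)}\psi$. For each rational $z$, distinct points $s>r_0$ with $\psi(s)>z>q(s)$ are therefore at least $\varepsilon$ apart. So $\Phi/\underline\alpha\le\psi\le q$ on $(r_0,\infty)$ outside a countable set. This proves (5) when $r_1\ge r_0$.

When $r_1<r_0$, the conclusion can fail without (5). Let $S=\{0,3\}\subset\mathbb R$, let $0$ be absorbing, and let $3$ jump to $0$ with probability $1/4$. Every metric then contracts at rate exactly $1/4$. Yet the choices

$$
r_0=a=2,\quad \varepsilon=\pi_0=r_2=1,\quad \overline\beta(r)=-r/4,\quad \underline\alpha\equiv1/12,\quad \gamma\equiv0,\quad r_1=0
$$

satisfy (A1)–(A3) and (4), and give $c_{\rm EM}=1/2$. Theorem 1 needs no such convention.

## 5. Two companion results

This section is not needed for the main theorem. It applies the same argument to the other two general settings of [EM].

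### Without coalescence

As in [EM, §2.2], let $I_r=(r-l(r),r+u(r))$, where $0\le l(r)\le r$ and $u(r)=r_0\mathbf 1_{r<r_0}$. Redefine $\alpha$ as the second moment of $R-r$ clipped to $[-l(r),u(r)]$. In place of (A1), assume $\alpha\ge\underline\alpha(r)>0$.

**Proposition 4.** *Let $a=0$ and $r_*\ge2r_0$. Assume (W2) and (W3) for all $0<r\le r_*$, and assume (W4). Assume also, as in [EM, §4], that*

$$
\int_0^{2r_0}\gamma\le\log2,\qquad \gamma\ge8\overline\beta(r)/\underline\alpha(r)\ \text{ on }I_r\text{ for }r<r_0 .
$$

*Then (1) holds for $0<c\le1/(2\max\{J,K\})$, with $f$ as in Theorem 1.*

*Proof.* For $r\ge r_0$, the last two cases of Section 3 apply with $\varepsilon=l(r)$.

Let $r<r_0$ and $b=\overline\beta(r)^+$. Put $\ell(s)=\mathbb E_{x,y}(s-R)^+$ for $s<r$, and $\ell(s)=\mathbb E_{x,y}(R-s)^+$ for $s\ge r$. Then

$$
L(\,\cdot\wedge s)=\beta\mathbf 1_{s\ge r}-\ell(s),\qquad \int_{I_r}\ell\ge\alpha/2,
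$$

where the inequality is (3) applied on both sides of $r$. On $I_r\subset(0,2r_0)$ we have $\varphi\ge1/2$, and so $\gamma\varphi\ge4b/\underline\alpha(r)$. Averaging over $T$ gives $LF\le b-2b=-b$.

For finite $s$ we have $L[F(\cdot\wedge s)]\le b-\varphi(s)\ell(s)$. For $s<r$ this follows from (2). For $s\ge r$ it follows from $F(R\wedge s)-F(r)\le\varphi(r)(R\wedge s-r)$. Averaging over $U$, and using (W3) and $cJ\le1/2$, gives

$$
Lf\le-(1-cJ)b+cJb-cF(r)\le-cf(r).\qquad∎
$$

Take the weights of [EM], with $r_*=r_2\geq 2r_0$ large enough that $K=J$ satisfies (W4). Proposition 4 then gives the formulas for the metric and the rate in their Theorem 2.4.

### With a Lyapunov function

The next result is a variant of [EM, Theorem 2.3], with a different metric and different constants. Adding a Lyapunov function to the metric follows [HM, EM, HMW]. We return to the setting of Section 1.

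**Proposition 5.** *Assume (A1) and (A2). Let $V\ge0$ be measurable with $pV\le(1-\lambda)V+C$, where $\lambda,C>0$. Put $W=(V(x)+V(y))/(4C)$, and suppose that $\lambda W\ge1$ whenever $d(x,y)>r_*$. Choose $a,\gamma,m$ as in (W1)–(W3), with $F(r)$ replaced by $1$ in (W3). Define*

$$
G(t)=\frac{\mathbf 1_{t>0}}{\pi_0}+\int_0^{r_*}F(t\wedge s)\,m(s)\,ds,\qquad
\rho(x,y)=G(d(x,y))+W\mathbf 1_{x\ne y}.
$$

*Then $\mathbb E_{x,y}\rho(X',Y')\le(1-c)\rho(x,y)$, where $1/c=2G(r_*)+2/\lambda$.*

*Proof.* We first show that $LG\le-1$ for $0<r\le r_*$. If $r\le r_0$, the first term of $G$ contributes at most $-1$, and the rest is a positive mixture of truncations of $D$, which contract. If $r_0<r\le r_*$, the first term contributes at most $0$. The rest contributes at most $-1$, by $LF\le0$ and Lemma 2 after rescaling $m$.

For $r>r_*$ we have $LG\le0$, because $G(r)=\max G$. In all cases, therefore,

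$$
\mathbb E_{x,y}\rho(X',Y')-\rho(x,y)\le LG+\tfrac12-\lambda W\le-\tfrac12\max\{1,\lambda W\}.
$$

Finally, $\rho(x,y)\le(G(r_*)+1/\lambda)\max\{1,\lambda W\}$. ∎

## References

Numbering and constants in [EM] and [HMW] refer to the arXiv versions.

- **[CW]** M.-F. Chen and F.-Y. Wang, *Estimation of spectral gap for elliptic operators*, Trans. Amer. Math. Soc. 349 (1997), 1239–1267.
- **[DD]** V. De Bortoli and A. Durmus, *Convergence of diffusions and their discretizations: from continuous to discrete processes and back*, arXiv:1904.09808.
- **[DG]** P. Del Moral and M. Gerber, *On the Kantorovich contraction of Markov semigroups*, arXiv:2511.08111.
- **[E]** A. Eberle, *Reflection couplings and contraction rates for diffusions*, Probab. Theory Related Fields 166 (2016), 851–886.
- **[EM]** A. Eberle and M. B. Majka, *Quantitative contraction rates for Markov chains on general state spaces*, Electron. J. Probab. 24 (2019), no. 26, 1–36; arXiv:1808.07033.
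- **[HM]** M. Hairer and J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, arXiv:0810.2777.
- **[HMW]** L.-J. Huang, M. B. Majka and J. Wang, *Strict Kantorovich contractions for Markov chains and Euler schemes with general noise*, arXiv:2109.00694.
- **[M]** M. B. Majka, *Coupling and exponential ergodicity for stochastic differential equations driven by Lévy processes*, arXiv:1509.08816.
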